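\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\Exp}[1]{\langle #1\rangle}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Tc}{T_{\rm c}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{An elementary proof of the mean-field bound\\
on the Ising 1-arm exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Handa, Heydenreich and Sakai that the
1-arm exponent of a finite-range Ising ferromagnet obeys $\rho\le1$ when $d>4$
and the critical 2-spin expectation decays like $|x|^{2-d}$.  We obtain the
lower bound $c/r$ for the 1-spin expectation in every ball of radius $r\ge1$
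with plus boundary.  The proof is an induction on the number of bonds, and its
only inputs are the Griffiths and GHS inequalities.  It needs no random
currents, no diagrammatic estimates and no previously known lower bound on
the magnetization.
\end{abstract}

\section{Introduction}
Freeze all the spins of a critical Ising ferromagnet to $+1$ outside the ball
of radius $r$, and let $\Exp{\sigma_o}_r^+$ be the mean of the spin at the
center.  Mean-field theory predicts that this is of order $1/r$ above four
dimensions.  The lower bound $r^{-1+o(1)}$ is the main theorem of Handa,
Heydenreich and Sakai \cite{hhs19}.  For the nearest-neighbor model, van
Engelenburg, Garban, Panis and Severo \cite{egps25} have since improved it to
$c/r$ and proved the matching upper bound for $d>4$.  Both proofs of the lower
bound depend on the random-current representation, the first directly and the
second through a theorem of Aizenman, Barsky and Fern\'andez \cite{abf87}.

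Here we derive the lower bound from one observation.  When a bond is removed,
the 1-spin expectation in a field and the 2-spin expectation in zero field
obey the same linear recursion, up to an error that is cubic in the
magnetization.

\subsection{The model}
Let $J_{u,v}=J_{v,u}\ge0$ be a translation-invariant, finite-range coupling on
$\Zd$.  Fix a temperature $T>0$ and set
\begin{align}
K_{u,v}=J_{u,v}/T,\qquad\kappa=\sum_{v\ne o}K_{o,v}.
\end{align}
A bond is a pair $b=\{u,v\}$ of distinct sites with $K_b=K_{u,v}>0$.  Given a
finite set $V\subset\Zd$, a set $B$ of bonds inside $V$ and fields $h_v\ge0$,
the Ising model is the probability measure on $\{\pm1\}^V$ with weights
proportional to
\begin{align}\label{eq:model}
\exp\bigg(\sum_{\{u,v\}\in B}K_{u,v}\sigma_u\sigma_v
 +\sum_{v\in V}h_v\sigma_v\bigg).
\end{align}
Let $V_R=\{v\in\Zd:|v|\le R\}$ and let $B_R$ be the set of all bonds inside
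$V_R$.  We use three instances of \eqref{eq:model}.
\begin{itemize}
\item
$\Exp{\cdot}_B^h$ is the model on $V_R$ with bond set $B\subset B_R$ and
uniform field $h\ge0$.
\item
$\Exp{\cdot}_R=\Exp{\cdot}_{B_R}^0$ is the free-boundary model.
\item
$\Exp{\cdot}_r^+$ is the model on $V_r$ with bond set $B_r$ and fields
$h_v^+=\sum_{u\notin V_r}K_{u,v}$.  This is the plus-boundary model, which is
obtained in \cite{hhs19} from an infinite field on the outer boundary of $V_r$.
\end{itemize}
By Griffiths' inequalities, $\Exp{\sigma_x\sigma_y}_R$ increases with $R$ to a
limit $\Exp{\sigma_x\sigma_y}$.  We write
\begin{align}
\chi_r=\sum_{x\in V_r}\Exp{\sigma_o\sigma_x},\qquad
\chi=\sum_{x\in\Zd}\Exp{\sigma_o\sigma_x}.
\end{align}
The hypothesis of \cite{hhs19} is that, at the critical temperature $T=\Tc$,
\begin{align}\label{eq:twopt}
\Exp{\sigma_o\sigma_x}\asymp|x|^{2-d}\quad\text{as }|x|\uparrow\infty,
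\end{align}
where $\asymp$ means that the ratio of the two sides stays between two
positive constants.  The lace expansion verifies it for sufficiently
spread-out couplings when $d>4$ \cite{s07}.

\subsection{The main result}
As in \cite{hhs19}, the 1-arm exponent is
$\rho=-\liminf_{r\to\infty}\log\Exp{\sigma_o}_r^+/\log r$, taken at $\Tc$.

\begin{thm}\label{thm:main}
At any temperature at which $\chi=\infty$,
\begin{align}\label{eq:main}
\Exp{\sigma_o}_r^+\ge\frac1{4\sqrt{\kappa\chi_r}}\qquad\text{for all }r\ge1.
\end{align}
In particular, if $T=\Tc$ and \eqref{eq:twopt} holds, then there is a $c>0$
such that $\Exp{\sigma_o}_r^+\ge c/r$ for all $r\ge1$.  Hence
\begin{align}\label{eq:hhs}
\liminf_{r\to\infty}r^{1+\varepsilon}\Exp{\sigma_o}_r^+=\infty
 \quad\text{for every }\varepsilon>0,\qquad\text{and}\qquad\rho\le1.
\end{align}
\end{thm}

For $d>4$ and $\Zd$-symmetric $J$, statement \eqref{eq:hhs} is
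\cite[Theorem~1.1]{hhs19}.  Neither restriction is used below.

\subsection{Earlier derivations of the mean-field bound}
The proof in \cite{hhs19} applies the second-moment method to a pair of random
currents.  Repeated source switching and a conditioning on clusters lead to a
tree diagram that contains the unknown 1-spin expectation at all distances.
The diagram is then estimated in three regions, within an argument by
contradiction.  Since the decay assumed along a sequence of radii is used there
at other radii too, the result is described in \cite{egps25} as conditional on
the existence of the exponent.  This issue does not arise for \eqref{eq:main},
which involves a single radius.

The closest work, and the simplest earlier proof we know, is
\cite[Theorem~1.1]{egps25}.  It deduces the bound $c/r$ for the
nearest-neighbor model, by a short integration argument, from the mean-field
lower bound on the magnetization \cite{abf87,dt16}.  We follow the same plan,
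and claim no novelty for our integration step, Lemma~\ref{lmm:upper}; the GHS
inequality is used in this way in \cite{cgn14} as well.  The hard part of that
plan is the magnetization bound.  Its proofs in \cite{abf87,dt16} set up the
random-current representation, derive a nonlinear differential inequality by
source switching and conditioning on clusters, and then integrate it.  A recent
argument that uses a different graphical representation \cite{ehl26} gives the
lower bound $ch^{1/2}$ in a field $h$, whereas $\rho\le1$ calls for $ch^{1/3}$.

Our contribution is Proposition~\ref{prp:cubic}, a half-page induction that
replaces all of this.  It starts from the classical identity for removing one
bond.  In \cite{cdkp21,p26} that identity is combined with Griffiths' inequality
to bound the magnetization from above.  We combine it with the GHS inequality to
get a bound from below.  When unrolled, the induction is an expansion in paths
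that pay for the field at each step.  As far as we recall, this mechanism goes
back to the random-walk approach of Fr\"ohlich and Sokal to the inequality
$\delta\ge3$; see \cite{ffs92} for that circle of ideas.

\subsection{Further discussion}
\begin{enumerate}
\item
\emph{The critical isotherm.}
Let $M(h)=\sup_{R,B,x}\Exp{\sigma_x}_B^h$, which is the infinite-volume
magnetization in the field $h$.  Taking $M=M(h)$ in
Proposition~\ref{prp:cubic} and letting $R\uparrow\infty$ shows that
$\kappa M(h)^3\ge\tanh h$ whenever $\chi=\infty$.  This recovers the mean-field
bound $\delta\ge3$ of \cite{abf87}.
\item
\emph{Trees.}
The proof of \eqref{eq:main} works unchanged on any locally finite transitive
graph with an invariant finite-range coupling.  On the $(k+1)$-regular tree,
$k\ge2$, the critical nearest-neighbor model has
$\Exp{\sigma_o\sigma_x}=k^{-\mathrm{dist}(o,x)}$, so that $\chi_r\asymp r$.  The
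resulting bound $cr^{-1/2}$ has the correct order \cite{hk18}.
\end{enumerate}

Section~\ref{ss:classical} states the two classical inequalities and bounds the
magnetization in a field from above.  Section~\ref{ss:correlation} bounds it
from below.  Section~\ref{ss:proof} compares the two bounds.

\section{Proof of the results}
\subsection{The Griffiths and GHS inequalities}\label{ss:classical}
We quote two facts, both valid for every finite system \eqref{eq:model} with
nonnegative couplings and fields.

\emph{Griffiths' inequalities} \cite{g67,ks68} say that the expectation of a
product of spins is nonnegative, and is nondecreasing in each coupling and each
field.

\emph{The GHS inequality} \cite{ghs70} (see \cite{l74} for a short proof) says
that the covariance of two spins is nonincreasing in each field.  The 1-spin
expectations vanish in zero field.  Therefore, if the superscript denotes the
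vector of fields $\mathbf h=(h_v)$,
\begin{align}\label{eq:ghs}
\Exp{\sigma_x\sigma_y}^{\mathbf h}
 -\Exp{\sigma_x}^{\mathbf h}\Exp{\sigma_y}^{\mathbf h}
 \le\Exp{\sigma_x\sigma_y}^{\mathbf 0}.
\end{align}

\begin{lmm}\label{lmm:upper}
For all $r,R\ge1$, $h\ge0$, $B\subset B_R$ and $x\in V_R$,
\begin{align}
\Exp{\sigma_x}_B^h\le\Exp{\sigma_o}_r^++h\chi_r.
\end{align}
\end{lmm}

\begin{proof}
Let $\varphi(s)$ be the mean of $\sigma_o$ in the model on $V_r$ with bond set
$B_r$ and fields $h_v^++s$.  Starting from $\Exp{\cdot}_B^h$, add the missing
sites of $x+V_r$ and of its outer boundary, each with field $h$, and add all
the missing bonds.  Then send the fields outside $x+V_r$ to infinity.  By
Griffiths' inequalities and translation invariance,
$\Exp{\sigma_x}_B^h\le\varphi(h)$.

Now $\varphi(0)=\Exp{\sigma_o}_r^+$, and $\varphi'(s)$ is the sum over
$z\in V_r$ of the covariances of $\sigma_o$ and $\sigma_z$.  By \eqref{eq:ghs},
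$\varphi'(s)\le\sum_{z\in V_r}\Exp{\sigma_o\sigma_z}_r\le\chi_r$ for $s\ge0$.
\end{proof}

\subsection{A correlation inequality}\label{ss:correlation}
The next proposition says that the magnetization is at least the linear
response to the field, once the field is reduced by a cubic term.

\begin{prp}\label{prp:cubic}
Fix $R\ge1$ and $h\ge0$.  Suppose that $\Exp{\sigma_x}_B^h\le M$ for all
$B\subset B_R$ and $x\in V_R$.  Then
\begin{align}\label{eq:cubic}
\Exp{\sigma_o}_{B_R}^h\ge\big(\tanh h-\kappa M^3\big)
 \sum_{z\in V_R}\Exp{\sigma_o\sigma_z}_R.
\end{align}
\end{prp}

\begin{proof}
We show by induction on $|B|$ that, for all $B\subset B_R$ and all $x\in V_R$,
\begin{align}\label{eq:claim}
\Exp{\sigma_x}_B^h\ge\sum_{z\in V_R}\Exp{\sigma_x\sigma_z}_B^0\,a_B(z),
\qquad\text{where}\quad a_B(z)=\tanh h-M^3\sum_{b\in B:\,b\ni z}K_b.
\end{align}
This implies \eqref{eq:cubic}, because $a_B(z)\ge\tanh h-\kappa M^3$ and the
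2-spin expectations are nonnegative.

If no bond of $B$ contains $x$, then $\sigma_x$ is independent of the other
spins, and both sides of \eqref{eq:claim} equal $\tanh h$.  This includes the
case $B=\varnothing$.  Otherwise, pick $b=\{x,y\}\in B$ and put
\begin{align*}
A=B\setminus\{b\},\qquad t=\tanh K_b,\qquad
D=1+t\Exp{\sigma_x\sigma_y}_A^0\ge1.
\end{align*}

\step{Step 1: Removing the bond.}
Since $e^{K_b\sigma_x\sigma_y}=(1+t\sigma_x\sigma_y)\cosh K_b$, the model on $B$
is the model on $A$ reweighted by $1+t\sigma_x\sigma_y$.  Using
$\sigma_x^2=1$, we get
\begin{align}
\big(1+t\Exp{\sigma_x\sigma_y}_A^h\big)\Exp{\sigma_x}_B^h
 &=\Exp{\sigma_x}_A^h+t\Exp{\sigma_y}_A^h,\label{eq:rec1}\\
D\Exp{\sigma_x\sigma_z}_B^0
 &=\Exp{\sigma_x\sigma_z}_A^0+t\Exp{\sigma_y\sigma_z}_A^0
 \qquad[z\in V_R].\label{eq:rec2}
\end{align}

\step{Step 2: Comparing the two recursions.}
All the 1-spin expectations lie in $[0,M]$.  Hence \eqref{eq:ghs} gives
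$\Exp{\sigma_x\sigma_y}_A^h\le\Exp{\sigma_x\sigma_y}_A^0+M^2$, and the left-hand
side of \eqref{eq:rec1} is at most $D\Exp{\sigma_x}_B^h+tM^3$.  On the
right-hand side we use the induction hypothesis for $A$, at $x$ and at $y$,
followed by \eqref{eq:rec2}.  The result is
\begin{align*}
D\Exp{\sigma_x}_B^h+tM^3
 \ge\sum_z\big(\Exp{\sigma_x\sigma_z}_A^0+t\Exp{\sigma_y\sigma_z}_A^0\big)a_A(z)
 =D\sum_z\Exp{\sigma_x\sigma_z}_B^0\,a_A(z).
\end{align*}

\step{Step 3: Absorbing the error.}
Dividing by $D$ and using $t/D\le K_b$, we find
\begin{align*}
\Exp{\sigma_x}_B^h\ge\sum_z\Exp{\sigma_x\sigma_z}_B^0\,a_A(z)-K_bM^3
 \ge\sum_z\Exp{\sigma_x\sigma_z}_B^0\,a_B(z).
\end{align*}
The last inequality holds because $a_A\ge a_B$ everywhere, while at $z=x$ we
have $\Exp{\sigma_x\sigma_x}_B^0=1$ and $a_A(x)-a_B(x)=K_bM^3$.  This completes
the induction.
\end{proof}

\subsection{Proof of the main theorem}\label{ss:proof}
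\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r\ge1$ and write $\theta=\Exp{\sigma_o}_r^+$.  By Lemma~\ref{lmm:upper},
Proposition~\ref{prp:cubic} applies with $M=\theta+h\chi_r$ for every $R$.  The
left-hand side of \eqref{eq:cubic} is at most $1$.  The sum on the right tends
to $\chi=\infty$ as $R\uparrow\infty$, by monotone convergence.  Its
coefficient therefore cannot be positive, that is,
\begin{align}
\tanh h\le\kappa(\theta+h\chi_r)^3\qquad\text{for all }h>0.
\end{align}
Small values of $h$ show that $\theta>0$ and $\kappa>0$.  Choose
$h=\theta/\chi_r\in(0,1]$.  Then $\tanh h\ge h/2$, so that
$\theta/(2\chi_r)\le8\kappa\theta^3$.  This is \eqref{eq:main}.

Finally, summing \eqref{eq:twopt} over $V_r$ gives $\chi_r\asymp r^2$, and in
particular $\chi=\infty$.  So \eqref{eq:main} yields
$\Exp{\sigma_o}_r^+\ge c/r$ for all $r\ge1$, and \eqref{eq:hhs} follows.
\end{proof}

\end{document}
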